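\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\kd}{k_{\mathrm{dyad}}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\allowdisplaybreaks

\title{Sharp thresholds and rates for lattice partition recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the constancy regions of a signal observed in Gaussian noise on a $d$-dimensional lattice of size $N$. \citet{MYR} solved this problem when $\kappa^2\Delta\gtrsim \sigma^2k^*\log(N)$, where $\kappa$ is the minimal jump, $\Delta$ the minimal rectangle size, $\sigma^2$ the noise variance and $k^*$ the size of the smallest dyadic partition supporting the signal. They asked whether $k^*$ is needed in this condition and in the error rate. We answer both questions. The threshold depends only on the largest number $r$ of rectangles in a single region. For $d=2$ it is
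\[
\kappa^2\Delta/\sigma^2\asymp \log(N)+\min\big\{\sqrt{r\log(N)},\ \sigma^2\kappa^{-2}\log(N)\big\}.
\]
For $d\geq3$ there is a further logarithmic factor, which we also determine. Above the threshold, a polynomial-time estimator finds the number of regions and has error of order $\sigma^2k\log(N)/\kappa^2$, where $k\leq k^*$ counts arbitrary rectangles. A variant has error of order $\sigma^2\{k^*+\log(N)\}/\kappa^2$. Both rates are minimax optimal. We also find the minimax error as a function of $r$ alone, up to a power of $\log(er)$. The lower bounds assume that the side of the lattice is polynomially larger than the critical scales.
\end{abstract}

\section{Introduction}

Consider noisy measurements indexed by the lattice $L_{d,n}=\{1,\ldots,n\}^d$, with $d\geq2$ fixed:
\begin{equation}\label{eq-model}
y_i=\theta^*_i+\epsilon_i,\qquad i\in L_{d,n},
\end{equation}
where the $\epsilon_i$ are independent $\mathcal N(0,\sigma^2)$ variables. The signal $\theta^*$ is piece-wise constant, and we wish to count and locate its pieces. A \emph{rectangle} is a product of $d$ integer intervals. A \emph{segment} is a rectangle with at most one side of more than one point.

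\begin{definition}
The \emph{regions} of $\theta\in\mathbb R^{L_{d,n}}$ are the connected components of its level sets in the nearest-neighbor graph. For a region $A$, let $v_A$ be its level and $k(A)$ the least number of disjoint rectangles with union $A$. Set $k(\theta)=\sum_Ak(A)$. When $n$ is a power of two, a \emph{dyadic partition} is one obtained by repeatedly halving a rectangle along a coordinate, and $\kd(\theta)\geq k(\theta)$ is the least size of a dyadic partition on whose elements $\theta$ is constant.
\end{definition}

The main theorem of \citet{MYR} concerns a two-step procedure built on the dyadic CART (DCART) of \citet{Donoho}. It requires the rectangle sizes, and the distances between regions of equal level, to be at least of order $\sigma^2\kappa^{-2}\kd(\theta^*)\log(N)$. The procedure then returns the right number of regions, with an error of the same order. When $d=1$, the number of pieces plays no such role \citep{WYR,Verzelen}. Whether it must when $d\geq2$, and what the optimal rates are when it diverges, were left open. These are the questions we address.

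The remainder of this section sets up the problem, summarizes the results and reviews the literature. Section~\ref{sec-theory} presents the estimators, their guarantees and the lower bounds. All proofs are in the appendices.

\medskip
\noindent{\bf Notation}\\
Write $N=n^d$, $\ell=\log(N)$ and $[m]=\{1,\ldots,m\}$, and assume $n\geq2$. There are fewer than $N^2$ rectangles. The restriction of $y$ to a set $U$ is $y_U$, and its average there is $\bar y_U$. Norms and distances are Euclidean, and $O_S$ is the orthogonal projection onto a subspace $S$. Powers of two are $1,2,4,\ldots$. Positive constants $c,C$ may change from line to line and depend only on $d$, unless stated otherwise.

\subsection{Problem setup}

\begin{definition}[Model parameters]\label{def-class}
For an integer $r\geq1$, and for $\Delta,D\geq1$ and $\kappa>0$, let $\Theta(r,\Delta,D,\kappa)$ be the set of signals such that
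\begin{itemize}
\item[(a)] each region is a disjoint union of at most $r$ rectangles, called tiles, each of size at least $\Delta$;
\item[(b)] distinct regions $A,B$ with $\mathrm{dist}(A,B)\leq D$ satisfy $|v_A-v_B|\geq\kappa$.
\end{itemize}
\end{definition}

The number of regions, the shapes of the tiles and the range of the signal are unrestricted. Let $\Lambda^*$ be the set of regions of $\theta^*$. As in \citet{MYR}, we seek a partition $\widehat\Lambda$ of the lattice with $|\widehat\Lambda|=|\Lambda^*|$ and with small
\[
\dH(\widehat\Lambda,\Lambda^*)=\max_{A\in\Lambda^*}\min_{B\in\widehat\Lambda}|A\triangle B|.
\]
The answers involve the \emph{critical sizes} $\tau_0\leq\tau_1\leq\cdots$, defined by
\begin{equation}\label{eq-tau}
u=\frac{\sigma^2}{\kappa^2},\qquad \rho=1\vee\Big(u\wedge\sqrt{r/\ell}\Big),\qquad
\tau_q=u\,\ell\,\rho\,\log^{q/2}\Big(e+\min\Big\{\rho,\frac u\rho\Big\}\Big).
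\end{equation}
Thus $\tau_0\asymp u(\ell+\min\{\sqrt{r\ell},u\ell\})$. If $r\lesssim\ell$ or $\kappa\gtrsim\sigma$, then $\tau_q\asymp u\ell$ for every $q\leq d$.

\subsection{Summary of the results}

\textbf{Sharp thresholds.} The number of regions can be recovered in polynomial time if $\Delta\gtrsim\tau_{d-2}$ and $D\gtrsim\tau_0$. Every region is then estimated with small relative error (Theorem~\ref{thm-main}). Each of the two conditions is necessary (Theorem~\ref{thm-lb}). In particular, the factor $\kd(\theta^*)$ can be reduced to roughly its square root, but it cannot be removed. The obstruction is a thin region of level $0$ lying between regions of levels $\kappa$ and $-\kappa$. On average it looks like a rough interface between those two regions, and only second-order statistics tell the two situations apart.

\textbf{Optimal rates.} Above the thresholds, the errors summed over all regions are $O(u\ell k(\theta^*))$. A variant using DCART achieves $O(u\{\kd(\theta^*)+\ell\})$. Neither bound can be improved, even for $\dH$ (Theorem~\ref{thm-main}, Corollary~\ref{cor-dcart} and Proposition~\ref{prop-lb}).

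\textbf{A rate free of the number of regions.} Over the whole class $\Theta(r,\Delta,D,\kappa)$, the minimax Hausdorff error is $r\tau_0$, up to a power of $\log(er)$ (Theorem~\ref{thm-local} and Proposition~\ref{prop-lb}). For bounded $r$, both thresholds and the error are $O(\sigma^2\kappa^{-2}\log(N))$, however many regions there are.

\subsection{Related literature}

\citet{YMR} studied partition recovery on general graphs and obtained nearly optimal results for two pieces. Their bounds scale with a weighted cut size, which on a lattice is of the order of the perimeter. \citet{WZ} treat irregular anomalies that each fill a constant fraction of the lattice, and \citet{BKM} treat large, well-separated patches under dependent noise. To our knowledge, the result of \citet{MYR} has remained the best one for general rectangular partitions. Appendix~\ref{sec-compare} compares it with ours.

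Several of our tools are borrowed. The de-noiser of Section~\ref{sec-one} is the specialists algorithm of \citet{FSSW}. \citet{CG} ran that algorithm over rectangles with running means, and proved local risk bounds involving a truncation level of order $\|\theta^*\|_\infty\vee\sigma\sqrt\ell$. We avoid that level by an exponential inequality for tempered posteriors, in the manner of \citet{Zhang}. Square-root separation rates and random-sign priors are classical in testing \citep{IS}. We also use the container algorithm of \citet{KW}, as presented by \citet{Samotij}, and a covering estimate of \citet{Solyanik}; see also \citet{HP}. That dyadic partitions can be selected without a logarithmic penalty is known from model selection \citep{BM,Akakpo}.

\section{Thresholds and rates for partition recovery}\label{sec-theory}

The main estimator takes as inputs $\sigma$, $\kappa$ and two scales $\eta$ and $\gamma$.

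\begin{assumption}\label{as}
The data satisfy \eqref{eq-model} with $\theta^*\in\Theta(r,\Delta,D,\kappa)$. The scales are powers of two such that, for a large constant $C_0\geq1$,
\[
C_0\tau_{d-2}\leq\eta\leq1+2^{-d}\Delta\quad\mbox{and}\quad C_0\tau_0\leq\gamma\leq1+D/(3\sqrt d).
\]
\end{assumption}

Such scales exist as soon as
\begin{equation}\label{eq-snr}
\Delta\geq2^{d+2}C_0\,\tau_{d-2}\quad\mbox{and}\quad D\geq2^{d+2}C_0\,\tau_0.
\end{equation}
Our upper bounds also hold under a \emph{decoupled version} of Assumption~\ref{as}. In it, each region has one partition into at most $r$ rectangles and a possibly different partition into rectangles of size at least $\Delta$, and $\tau_{d-1}$ replaces $\tau_{d-2}$.

\subsection{One-sided consistency: block tests and local de-noising}\label{sec-one}

\textbf{A test of constancy.} Let $\mathcal K$ be a collection of subsets of $U\subset L_{d,n}$. Let $S\subset\mathbb R^U$ be spanned by the indicators of $U$ and of the members of $\mathcal K$, and set $\nu=\dim(S)-1\leq|\mathcal K|$. We say that $U$ \emph{passes the test $(\mathcal K,x)$} if
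\[
\|O_S(y_U-\bar y_U)\|^2\leq\sigma^2(\nu+2\sqrt{\nu x}+2x).
\]

\textbf{Blocks.} A \emph{block} is either a segment of $\gamma$ points, or a rectangle of $\eta$ points with all sides shorter than $\gamma$. Its side lengths are thus powers of two. The \emph{cells} of a block $Q$ are the rectangles obtained from $Q$ by repeated halving. The \emph{shape} of a cell is the vector of base-two logarithms of its side lengths.

Let $\mathcal C_b$ be the family of cells of size $b$, and $\mathcal C_{b,i,h}$ the subfamily whose $i$th side has length $h$. If $Q$ is a segment, these families have \emph{order} $0$. Otherwise $\mathcal C_b$ has order $d-1$ and $\mathcal C_{b,i,h}$ has order $d-2$. In a family of order $q$, a shape is determined by $q$ of its coordinates. For each family, Lemma~\ref{lem-cont} constructs at most $N$ small subfamilies, called \emph{containers}, such that every set of disjoint cells of the family lies in one of them. A block is \emph{accepted} if it passes the test $(\mathcal K,5\ell)$ for every container $\mathcal K$ of every one of its families.

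\begin{proposition}\label{prop-block}
Let $\delta_0\in(0,1)$, and let Assumption~\ref{as} hold with $C_0=C_0(d,\delta_0)$ large enough. With probability at least $1-C/N$, every block inside a region is accepted, and every accepted block $Q$ has a unique region $A(Q)$ with
\[
|Q\setminus A(Q)|\leq\delta_0|Q|\quad\mbox{and}\quad|\bar y_Q-v_{A(Q)}|\leq\kappa/8.
\]
\end{proposition}

\textbf{A local de-noiser.} Set $\beta=1/(4\sigma^2)$, give every rectangle $R$ the weight $w_R=1$, and visit the lattice in a fixed order. Call $R$ \emph{active} at $i$ if it contains $i$ and an earlier point, and let $m_{R,i}$ be the average of $y$ over its earlier points. At $i$, update each active weight by
\[
w_R\leftarrow w_R\,e^{-\beta(y_i-m_{R,i})^2}/Z_i,
\]
where $Z_i$ is chosen to preserve the total active weight. Let $\check\theta_i$ be the average of the active $m_{R,i}$ under the \emph{updated} weights, with $\check\theta_i=y_i$ at the first point. Finally, let $\widehat\theta_i$ be the projection of $\check\theta_i$ onto $[y_i-\sigma\sqrt{6\ell},\,y_i+\sigma\sqrt{6\ell}]$.

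\begin{proposition}\label{prop-denoise}
For any $\theta^*$, with probability at least $1-4/N$, every rectangle $R$ on which $\theta^*$ is constant satisfies $\|\widehat\theta_R-\theta^*_R\|^2\leq C\sigma^2\log(N)$, where $C$ is an absolute constant.
\end{proposition}

\subsection{Two-sided consistency: clustering and assignment}

\emph{The first step} links two accepted blocks $Q,Q'$ if $\mathrm{dist}(Q,Q')\leq1$ and $|\bar y_Q-\bar y_{Q'}|\leq\kappa/2$. The connected components of this graph are called \emph{clusters}. The estimated level of a cluster is $\bar y_Q$, for any one of its blocks $Q$.

\emph{The second step} assigns each point $i$ to a cluster. Among the clusters with a block containing $i$, it picks the one whose estimated level is closest to $\widehat\theta_i$. Ties and uncovered points are handled arbitrarily. The resulting partition is $\widehat\Lambda$. There are $O(N^4)$ tests, and the whole procedure runs in time polynomial in $N$.

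\begin{theorem}\label{thm-main}
Let $\delta\in(0,1)$, and let Assumption~\ref{as} hold with $C_0=C_0(d,\delta)$ large enough. With probability at least $1-C/N$, we have $|\widehat\Lambda|=|\Lambda^*|$, and there is a bijection $A\mapsto\widehat A$ from $\Lambda^*$ to $\widehat\Lambda$ such that
\begin{equation}\label{eq-each}
|\widehat A\triangle A|\leq\delta|A|\quad\mbox{and}\quad|A\setminus\widehat A|\leq C\sigma^2\kappa^{-2}k(A)\log(N),\qquad A\in\Lambda^*,
\end{equation}
and
\begin{equation}\label{eq-total}
\dH(\widehat\Lambda,\Lambda^*)\leq\sum_{A\in\Lambda^*}|\widehat A\triangle A|\leq C\sigma^2\kappa^{-2}k(\theta^*)\log(N).
\end{equation}
\end{theorem}

The second step works with any de-noiser. The DCART estimator $\tilde\theta$ minimizes $\|y-\theta\|^2/2+\lambda\kd(\theta)$. Let $\widetilde\Lambda$ be obtained by using $\tilde\theta$ in place of $\widehat\theta$, and then giving each empty class one point from a class with at least two points.

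\begin{corollary}\label{cor-dcart}
In the setting of Theorem~\ref{thm-main}, let $n$ be a power of two and $\lambda=C_\lambda\sigma^2$, for a large enough $C_\lambda=C_\lambda(d)$. With probability at least $1-C/N$,
\[
|\widetilde\Lambda|=|\Lambda^*|\quad\mbox{and}\quad\dH(\widetilde\Lambda,\Lambda^*)\leq C\sigma^2\kappa^{-2}\{\kd(\theta^*)+\log(N)\}.
\]
\end{corollary}

\subsection{A rate free of the number of regions}

By \eqref{eq-each}, a region loses few of its own points. It may nevertheless gain points from many neighbors. A trimming step, described in Appendix~\ref{sec-pf-local}, corrects this.

\begin{theorem}\label{thm-local}
Let Assumption~\ref{as} hold with $C_0=C_0(d)$ large enough, and let $r$ be known. There is an estimator $\Lambda^\circ$, computable in time $N^{O(r)}$, such that with probability at least $1-C/N$,
\[
|\Lambda^\circ|=|\Lambda^*|\quad\mbox{and}\quad\dH(\Lambda^\circ,\Lambda^*)\leq Cr\tau_0\log^{2d}(er).
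\]
\end{theorem}

\subsection{Optimality}\label{sec-opt}

Fix $\zeta\in(0,1)$. In this subsection $n$ is a sufficiently large power of two, constants may also depend on $\zeta$, and the infima are over all estimators. The estimators may know every model parameter.

\begin{theorem}\label{thm-lb}
Suppose that $\tau_{d-2}\leq n^{1-\zeta}$ and $\Delta\leq n/4$. Assume either that \emph{(i)} $\Delta\leq c\tau_{d-2}$, with any $D\leq\infty$, or that \emph{(ii)} $r\geq3$ and $D\leq c\tau_0$. Then
\[
\inf_{\widehat\Lambda}\ \sup_{\theta^*\in\Theta(r,\Delta,D,\kappa)}\Prob\big(|\widehat\Lambda|\neq|\Lambda^*|\big)\geq1/4.
\]
In case \emph{(i)}, if the supremum is restricted to $\kd(\theta^*)\leq r+\log_2(N)$, then the left-hand side is at least $N^{-\alpha}/4$. Here $\alpha\in(0,1)$ is any fixed number, on which $c$ and the least admissible $n$ may depend.
\end{theorem}

Hence \eqref{eq-snr} is sharp up to constants. Taking $\ell\leq r\leq u^2\ell$ in the last claim shows that a guarantee with probability $1-N^{-c}$ requires $\kappa^2\Delta\gtrsim\sigma^2\sqrt{\kd(\theta^*)\log(N)}$ in the worst case. This holds even when all levels are distinct.

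The next bounds remain valid far above the thresholds.

\begin{proposition}\label{prop-lb}
\emph{(a)} If $r\geq6$, $r(\Delta+D)\leq n/4$ and $C\leq\tau_0\leq n^{1-\zeta}$, then
\[
\inf_{\widehat\Lambda}\ \sup_{\theta^*\in\Theta(r,\Delta,D,\kappa)}\Prob\big\{\dH(\widehat\Lambda,\Lambda^*)\geq cr\tau_0\big\}\geq1/2.
\]
\emph{(b)} Let $m\leq n^{1-\zeta}$ be a positive integer, and let $C\leq u\ell\leq n/4$. Let $\Theta_m$ consist of the signals in $\Theta(2m+1,n/4,\infty,\kappa)$ with $k(\theta)\leq4m+d$ and $\kd(\theta)\leq Cm\ell$. Then
\[
\inf_{\widehat\Lambda}\ \sup_{\theta^*\in\Theta_m}\Prob\big\{\dH(\widehat\Lambda,\Lambda^*)\geq c\sigma^2\kappa^{-2}m\log(N)\big\}\geq1/2.
\]
\end{proposition}

Part (a) matches Theorem~\ref{thm-local} up to the power of $\log(er)$. Part (b) matches both \eqref{eq-total} and Corollary~\ref{cor-dcart} up to constants.

\section{Conclusions}

The complexity of a lattice partition affects its recovery in two ways. The threshold for counting the regions grows roughly like the square root of the number of rectangles in one region, until it saturates at size $u^2\ell$. The worst-case localization error grows linearly in the total number of rectangles.

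Some questions remain. We do not know whether the logarithmic factor in Theorem~\ref{thm-local} is needed, or whether that rate is attainable in polynomial time when $r$ diverges. The lower bounds do not cover critical sizes comparable to or larger than $n$. Finally, our tests rely on Gaussian noise of known variance, and they are much slower than DCART.

\appendix

\section{Comparison with the DCART guarantees}\label{sec-compare}

\citet{MYR} define $\kappa$ as the least gap between any two distinct levels. Their Assumption~1 asks that $\Delta$, and the distance between any two regions of equal level, be at least $C'\kd(\theta^*)u\ell$ for a large $C'$. They form regions by joining adjacent rectangles of equal level, which agrees with our definition when distinct regions of equal level do not touch.

Under their assumption, take $r=\kd(\theta^*)$ and $D=1\vee(C'ru\ell/2)$. Since $\tau_{d-1}\leq Cu\ell\rho^2\leq Cru\ell$, the decoupled version of Assumption~\ref{as} can be met. Theorem~\ref{thm-main} therefore gives the guarantee of their Theorem~2 under weaker conditions, with $k(\theta^*)$ in place of $\kd(\theta^*)$.

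Their Corollary~4 reaches the rate $u\ell$ under two more conditions: every region has size of order $\Delta$, and has boundedly many other regions nearby. The first condition already implies $r=O(1)$. Theorem~\ref{thm-local} then gives the rate $u\ell$ without the second condition, and without $\kd(\theta^*)$ in the assumptions.

\section{Proofs of main results}

The Gaussian tail bound shows that
\[
\Omega=\big\{|\bar\epsilon_R|\leq\sigma\sqrt{6\ell/|R|}\mbox{ for all rectangles }R\big\}
\]
has probability at least $1-2/N$. We also record a consequence of Assumption~\ref{as}. If two blocks are at distance at most one, then the diameter of their union is at most
\begin{equation}\label{eq-diam}
2\sqrt d(\gamma-1)+1\leq\max\{1,3\sqrt d(\gamma-1)\}\leq D.
\end{equation}

\subsection{One-sided consistency}

\begin{proof}[Proof of Proposition~\ref{prop-block}]
We work on $\Omega$ and on the event of Lemma~\ref{lem-test} for all $O(N^4)$ tests. Blocks inside a region are then accepted. Constants below may depend on $\delta_0$, but not on $C_0$.

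Let $Q$ be accepted. By \eqref{eq-diam}, the levels of the regions meeting $Q$ are $\kappa$-separated. Call such a region $B$ \emph{far} if $|v_B-\bar\theta^*_Q|\geq\kappa/16$. At most one is not far. Since $|Q|\geq C_0u\ell$, we have $|\bar y_Q-\bar\theta^*_Q|\leq\kappa/16$ on $\Omega$. It is thus enough to show that far regions cover at most $\delta_0|Q|$ points of $Q$. Suppose that they cover more.

\textbf{Step 1.} List the far regions as $B_1,B_2,\ldots$ by increasing $|v_B-\bar\theta^*_Q|$. Separation gives $|v_{B_j}-\bar\theta^*_Q|\geq j\kappa/16$. Since $\sum_jj^{-9/8}\leq9$, there is a $j$ with
\[
|B_j\cap Q|\geq a|Q|,\qquad a=\delta_0j^{-9/8}/9.
\]

\textbf{Step 2.} We claim that there are a family of some order $q$, with cells of size $b$, and a disjoint union $H\subset B_j$ of its cells, such that
\begin{equation}\label{eq-cells}
|Q|\geq C_0\tau_q,\qquad M:=|Q|/b\leq Cr/a,\qquad|H|\geq ca|Q|/\log(e/a).
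\end{equation}
The set $B_j\cap Q$ is a disjoint union of at most $r$ rectangular pieces. Discard those smaller than $a|Q|/(4r)$, losing at most $a|Q|/4$ points. In each remaining piece choose a cell whose sides are at least a quarter of those of the piece.

Suppose first that $Q$ is a segment, or that we are in the decoupled version. Let $b$ be the least size of a chosen cell, and split all chosen cells into cells of size $b$. Then \eqref{eq-cells} holds for $\mathcal C_b$.

Otherwise $|Q|=\eta\geq4$, and each piece is the trace of a tile of size at least $2^d(\eta-1)>|Q|$. The tile leaves $Q$, so the piece touches a face of $Q$, orthogonal to some direction $i$. Let $n_i$ be the $i$th side length of $Q$. Discard the piece if its $i$th side is shorter than $an_i/(8d)$. These pieces lie in $2d$ boundary layers of total size at most $a|Q|/4$, so at least $a|Q|/2$ points remain.

In a remaining piece, the $i$th side of the chosen cell has length $h\in[an_i/(32d),n_i]$. There are at most $C\log(e/a)$ possible pairs $(i,h)$. Keep the cells of the pair with the largest total size, and let $b$ be the least size of a kept cell. Split the kept cells to size $b$ by halving sides other than the $i$th. Then \eqref{eq-cells} holds for $\mathcal C_{b,i,h}$, with $q=d-2$.

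\textbf{Step 3.} Some container includes all the cells of $H$, and $Q$ passes its test. Also $j^2|H|\geq cj^{3/4}|Q|$. Put $z=|Q|/(u\ell)\geq C_0\rho$ and $m=M/\ell$. Lemmas~\ref{lem-test} and~\ref{lem-cont} give $j^{3/4}z\leq C+C\sqrt m\log^{q/2}(e+\min\{b,m\})$. For large $C_0$ the first term is absorbed, so
\begin{equation}\label{eq-key}
j^{3/4}z\leq C\sqrt m\,\log^{q/2}(e+\min\{b,m\}).
\end{equation}
Substituting $m=zu/b$ yields $z\leq Cu\log^q(e+b)/b\leq Cu/\sqrt b$. For large $C_0$ this forces $\sqrt b<u/\rho$. In particular $\rho<u$, so that $r/\ell\leq\rho^2$ by \eqref{eq-tau}. By \eqref{eq-cells},
\[
m\leq Cj^{9/8}\rho^2\quad\mbox{and}\quad\min\{b,m\}\leq Cj^{9/8}\min\{\rho,u/\rho\}^2.
\]
Insert these bounds in \eqref{eq-key} and use $j^{9/16}\log^{q/2}(ej)\leq Cj^{3/4}$. We obtain $|Q|\leq C\tau_q$, which contradicts \eqref{eq-cells} for large $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-denoise}]
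At a point $i$ other than the first, let $\pi_R$ be the normalized active weights before the update, and let $e_R=m_{R,i}-\theta^*_i$. Both are determined by the past. Jensen's inequality for the updated weights gives
\[
X_i:=Z_i\exp\big\{\beta\epsilon_i^2+\tfrac\beta2(\check\theta_i-\theta_i^*)^2\big\}\leq\sum_R\pi_R\exp\big\{2\beta\epsilon_ie_R-\tfrac\beta2e_R^2\big\}.
\]
Since $2\beta^2\sigma^2=\beta/2$, the right-hand side has conditional mean one.

Fix a rectangle $R$ on which $\theta^*$ is constant. Let $i_0$ be its first point and $R'=R\setminus\{i_0\}$. By Markov's inequality, $\prod_{i\in R'}X_i\leq N^3$ with probability at least $1-N^{-3}$. The total weight never changes, so the final weight of $R$ satisfies $\prod_{i\in R'}\{e^{-\beta(y_i-m_{R,i})^2}/Z_i\}\leq N^2$. Multiplying the two bounds,
\begin{equation}\label{eq-regret}
\frac\beta2\sum_{i\in R'}(\check\theta_i-\theta^*_i)^2\leq5\ell+\beta\sum_{i\in R'}\{(y_i-m_{R,i})^2-\epsilon_i^2\}.
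\end{equation}
At the $(j+1)$th point of $R$, write $y_i-m_{R,i}=(1+1/j)^{1/2}z_j$. By Helmert's transformation, the $z_j$ are independent $\mathcal N(0,\sigma^2)$ variables with $\sum_jz_j^2\leq\sum_{i\in R}\epsilon_i^2$. The last sum in \eqref{eq-regret} is therefore at most $\epsilon_{i_0}^2+\sum_jz_j^2/j$. Moreover,
\[
\E\exp\Big(\beta\sum_jz_j^2/j\Big)=\prod_{j<|R|}\Big(1-\frac1{2j}\Big)^{-1/2}\leq\prod_{j<|R|}\Big(1+\frac1j\Big)^{1/2}\leq\sqrt N,
\]
so $\beta\sum_jz_j^2/j\leq4\ell$ with probability at least $1-N^{-3}$.

On $\Omega$ we have $\max_i\epsilon_i^2\leq6\sigma^2\ell$. The final projection then increases no error, and it bounds the squared error at $i_0$ by $24\sigma^2\ell$. A union bound over $R$ completes the proof.
\end{proof}

\subsection{Two-sided consistency}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Choose $\delta_1\in(0,1)$ with $\{(1+\delta_1)/(1-\delta_1)\}^d\leq1+\delta/2$. We work on the events of Propositions~\ref{prop-block} and~\ref{prop-denoise}, with $\delta_0=\delta_1^d$.

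\textbf{Step 1.} Every rectangle of size at least $\Delta$ is a union of blocks. If one of its sides has at least $\gamma$ points, use segments. Otherwise, round its side lengths down to powers of two. The resulting size exceeds $2^{-d}\Delta\geq\eta-1$, so further halving gives a block of size $\eta$, whose translates cover the rectangle. Hence every region $A$ is a union of accepted blocks $Q$ with $A(Q)=A$.

\textbf{Step 2.} If $Q$ and $Q'$ are linked, then $A(Q)$ and $A(Q')$ are within distance $D$ by \eqref{eq-diam}, and their levels differ by at most $3\kappa/4$. They therefore coincide. Conversely, accepted blocks with $A(Q)=A(Q')$ and $\mathrm{dist}(Q,Q')\leq1$ are linked. The blocks with $A(Q)=A$ all meet the connected set $A$ and together cover it, so they form one cluster. Clusters and regions are thus in bijection.

Let $A^+\supset A$ be the union of the blocks in the cluster of $A$, and $\widehat v_A$ its estimated level. Then $|\widehat v_A-v_A|\leq\kappa/8$, every point of $A^+$ is within distance $D$ of $A$, and Lemma~\ref{lem-halo} gives
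\begin{equation}\label{eq-halo}
|A^+\setminus A|\leq\delta|A|/2.
\end{equation}

\textbf{Step 3.} Let $\widehat A\subset A^+$ be the set assigned to the cluster of $A$. Suppose that $i\in A\cap\widehat B$ with $B\neq A$. Then $\mathrm{dist}(A,B)\leq D$, so $|\widehat v_A-\widehat v_B|\geq3\kappa/4$. Both clusters were available to $i$, whence $|\widehat\theta_i-\widehat v_A|\geq3\kappa/8$ and $|\widehat\theta_i-\theta^*_i|\geq\kappa/4$. Consequently
\begin{equation}\label{eq-plug}
|A\setminus\widehat A|\leq16\kappa^{-2}\|\widehat\theta_A-\theta^*_A\|^2.
\end{equation}
By Proposition~\ref{prop-denoise}, this is at most $Ck(A)u\ell$. Since $k(A)\leq|A|/\Delta$ and $2\Delta\geq C_0u\ell$, it is also at most $\delta|A|/2$ for large $C_0$. With \eqref{eq-halo}, this proves \eqref{eq-each} and shows that no $\widehat A$ is empty. Finally, $\sum_A|\widehat A\triangle A|=2\sum_A|A\setminus\widehat A|$, which gives \eqref{eq-total}.
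\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dcart}]
For a dyadic partition $\Pi$, let $S_\Pi$ be spanned by $\theta^*$ and the indicators of its elements. There are at most $(4d)^j$ dyadic partitions of size $j$. The chi-square tail bound and a union bound show that, with probability at least $1-1/N$, $\|O_{S_\Pi}\epsilon\|^2\leq C\sigma^2(|\Pi|+\ell)$ for all $\Pi$. Let $\Pi$ be a smallest dyadic partition for $\tilde\theta$. Comparing the objective at $\tilde\theta$ and at $\theta^*$ gives
\[
\|\tilde\theta-\theta^*\|^2/4\leq\|O_{S_\Pi}\epsilon\|^2+\lambda\{\kd(\theta^*)-|\Pi|\}\leq C\sigma^2\{\kd(\theta^*)+\ell\}.
\]
Inequality \eqref{eq-plug} holds for any de-noiser, so at most $Cu\{\kd(\theta^*)+\ell\}$ points are misassigned. There are no more empty classes than misassigned points, so filling them at most doubles this number.
\end{proof}

\subsection{A rate free of the number of regions}\label{sec-pf-local}

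\begin{proof}[Proof of Theorem~\ref{thm-local}]
\textbf{Step 1: the estimator.} Compute $A^+$ and $\widehat A$ as above, with $\delta=1/2$. Let $\mathcal U$ be the family of non-empty disjoint unions of at most $r$ rectangles, so that $|\mathcal U|\leq N^{2r}$. With $\mathcal G_m$ from Lemma~\ref{lem-net}, call $U\in\mathcal U$ \emph{admissible} if it passes all the tests
\[
\big(\{U\cap U'\}\cup\mathcal G_m(U\setminus U'),\ 6r\ell\big),\qquad U'\in\mathcal U,\quad2\leq m\leq N.
\]
The event of Lemma~\ref{lem-test} holds for all these tests with probability at least $1-2/N$. We work on it and on the events of the proof of Theorem~\ref{thm-main}. For each cluster, let $U_A$ be a largest admissible subset of $A^+$. Form $\Lambda^\circ$ from the disjoint sets $\widehat A\cap U_A$ by sharing the unassigned points among them as evenly as possible.

Fix $A$, and put $U=U_A$, $T=U\setminus A$ and $|T|=sr\tau_0$. Since $A$ is admissible, $|U|\geq|A|$. With \eqref{eq-halo}, this gives
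\begin{equation}\label{eq-T}
|A\setminus U|\leq|T|\leq|A|/4\leq|U\cap A|.
\end{equation}
We will show that $s\leq C\log^{2d}(er)$, and may assume $s\geq1$.

\textbf{Step 2: $T$ meets few windows.} Tile $\mathbb Z^d$ by cubes of side $\gamma$, called windows. At most $2^{d+1}r$ windows contain a corner of one of the at most $2r$ rectangles forming $U$ and $A$. Let $W$ be any other window. We claim that $F=W\cap(U\triangle A)$ is empty or has at least $\gamma$ points.

If not, pick $x\in F$, and pick $z\in W$ such that no $z_j$ is the $j$th coordinate of a point of $F$. Exactly one of the $2^d$ points of $\prod_j\{x_j,z_j\}$ lies in $F$. But each of the rectangles either misses $W$ or spans it in some direction, and so contains an even number of these points. The same is then true of $U$, $A$ and $U\triangle A$, a contradiction. Hence $T$ meets at most $2^{d+1}r+2|T|/\gamma\leq Csr$ windows.

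\textbf{Step 3: the test against $U'=A$.} In each window, rank the regions $B$ meeting $T$ there by increasing $|v_B-v_A|$. These regions are within distance $D$ of each other and of $A$, so rank $j$ implies $|v_B-v_A|\geq j\kappa/2$. For some $j$, at least $a|T|$ points of $T$ have rank $j$, where $a=j^{-9/8}/9$. These points are the trace on $T$ of at most $Csr^2$ disjoint rectangles, on each of which $\theta^*$ is constant.

Take $m=N\wedge\lceil C_1sr^2/a\rceil$, with $C_1$ large. By Lemma~\ref{lem-net}, disjoint members of $\mathcal G_m(T)$ inside these rectangles cover a set $H$ with $|H|\geq a|T|/2$. By \eqref{eq-T}, we can pair the points of $H$ with distinct points of $U\cap A$. Therefore
\[
\sum_{i\in H\cup(U\cap A)}(\theta^*_i-\bar\theta^*_U)^2\geq\frac12\sum_{i\in H}(\theta^*_i-v_A)^2\geq cj^{7/8}\kappa^2|T|.
\]
Since $U$ passes the test and $|T|/u=sr\ell\rho$, Lemma~\ref{lem-test} gives
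\[
j^{7/8}s\rho\leq C+C\sqrt{\nu/(r\ell)},\qquad\nu\leq\min\big\{|T|,\ Csr^2j^{9/8}\log^{2d}(esrj)\big\}.
\]
If $\rho\geq u$, the first bound on $\nu$ yields $s\leq C+C\sqrt s$. If $\rho<u$, then $r/\ell\leq\rho^2$, and the second yields $s\leq C\sqrt s\log^d(esr)$. In both cases $s\leq C\log^{2d}(er)$.

\textbf{Step 4: conclusion.} By \eqref{eq-each} and \eqref{eq-T}, every $\widehat A\cap U_A$ is non-empty, and
\[
t:=\max_A|A\triangle(\widehat A\cap U_A)|\leq Cr\tau_0\log^{2d}(er).
\]
At most $t|\Lambda^*|$ points are unassigned, so each set receives at most $t$ of them.
\end{proof}

\subsection{Optimality}

Let $P_0$ be the law of the data under a base signal. Let $P$ be their law after adding a random vector $\xi$ to that signal, and let $\xi'$ be an independent copy of $\xi$. Then $\E_0(dP/dP_0)^2=\E\exp(\langle\xi,\xi'\rangle/\sigma^2)=:\Gamma$, and the Cauchy--Schwarz inequality gives
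\begin{equation}\label{eq-cs}
P(E)\leq\{\Gamma P_0(E)\}^{1/2}\quad\mbox{for every event }E.
\end{equation}
Set $J=\lfloor n^\zeta/4\rfloor$. Unless stated otherwise we apply Lemma~\ref{lem-mix} with $\alpha=\zeta/(8d)$, so that $N^\alpha\leq J^{1/4}$ for large $n$.

Each construction occupies a rectangle $\prod_i[a_i]$ with $a_d=n$. We fill its complement with the rectangles $\{x:x_l\leq a_l\mbox{ for }l<i,\ x_i>a_i\}$, $i<d$. Each non-empty one has at least $n$ points, and receives its own level, at least $\kappa$ away from all other levels. By \emph{the plane} we mean $\{x:x_2=\cdots=x_{d-1}=1\}$, and we call $x_d$ the height.

\begin{proof}[Proof of Theorem~\ref{thm-lb}]
\textbf{Case (i).} Take $F$ and $\xi$ from Lemma~\ref{lem-mix} with $q=d-2$, so that $\Delta\leq|F|\leq n^{1-\zeta}$. Place $J$ copies of $F$ side by side along the first coordinate of $[n]^{d-1}$. Over the $j$th copy, the base signal equals $3j\kappa$ at height $n/2$, $(3j+1)\kappa$ above that height, and $(3j-1)\kappa$ below it.

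The alternative picks $j$ uniformly and adds $\xi$ to the $j$th copy at height $n/2$. Each cell of that layer joins the region above or the region below, so one region disappears. The two enlarged regions are unions of at most $r$ columns, each of size at least $n/2-1$. All these signals lie in $\Theta(r,\Delta,\infty,\kappa)$.

Here $\Gamma\leq1+N^\alpha/J\leq2$. Let $E$ be the event that $|\widehat\Lambda|$ equals the number of regions under the alternative. By \eqref{eq-cs}, either $P_0(E)\geq1/4$ or $P(E)\leq2^{-1/2}<3/4$. This proves the bound.

For the last claim of the theorem, use a single copy of $F$ and the given $\alpha$. Then either $P_0(E)\geq N^{-\alpha}/4$ or $P(E)\leq1/2$. Halving the coordinates in order isolates the layer in at most $\log_2(N)$ splits, and the signal is constant on each discarded half. Hence $\kd(\theta^*)\leq r+\log_2(N)$.

\textbf{Case (ii).} Apply Lemma~\ref{lem-mix} with $q=0$ and with $r-2$ in place of $r$, which changes $\tau_0$ by a factor of at most $\sqrt3$. We obtain a segment $F$ with $D\leq|F|\leq n^{1-\zeta}$. In the plane, let the base signal be $0$ on the row at height $n/2$, $\kappa$ above it and $-\kappa$ below it. Mark $J$ disjoint copies of $F$ in the middle half of the row, and add $\xi$ to one of them, chosen uniformly.

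This cuts the row into two regions, each of size at least $n/4$, at distance more than $D$. The regions above and below are unions of at most $r$ vertical strips of size at least $n/4$. All signals thus lie in $\Theta(r,\Delta,D,\kappa)$. Again $\Gamma\leq2$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-lb}]
\textbf{Step 1.} For $\omega\in[J]^m$, suppose that $P_\omega$ is a mixture over signals having $A_\omega$ as a region, with $\Gamma\leq J^{m/4}$ relative to a common $P_0$. Suppose also that, for some $t>0$,
\[
|A_\omega\triangle A_{\omega'}|=2t\,|\{j:\omega_j\neq\omega_j'\}|\quad\mbox{and}\quad|A_\omega\cap A_{\omega'}|\geq mt.
\]
Let $E_\omega$ be the event that some $B\in\widehat\Lambda$ has $|B\triangle A_\omega|<mt/2$. If $E_\omega$ and $E_{\omega'}$ both occur, the two sets $B$ intersect and so coincide. Then $\omega$ and $\omega'$ differ in fewer than $m/2$ places. Hence at most $2^mJ^{m/2}$ of the events occur together. By \eqref{eq-cs} and Jensen's inequality, for large $n$,
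\[
J^{-m}\sum_\omega P_\omega(E_\omega)\leq\big(J^{m/4}\,2^mJ^{-m/2}\big)^{1/2}\leq1/2.
\]
Under some signal, therefore, $\dH\geq mt/2$ with probability at least $1/2$.

\textbf{Step 2: part (a).} Let $m=\lfloor r/3\rfloor-1$. Take $F$ and $\xi$ from Lemma~\ref{lem-mix} with $q=0$ and $r-2$ in place of $r$, so that $t=|F|\asymp\tau_0$. In the plane, start from a background of level $0$ and insert $m$ strips, each spanning columns $2$ to $n-1$. A strip consists of $\lceil\Delta\rceil$ rows of level $\kappa$, one background row, and $\lceil\Delta\rceil$ rows of level $-\kappa$. Leave $\lceil D\rceil$ background rows after each strip. This fits because $r(\Delta+D)\leq n/4$.

Mark $J$ disjoint copies of $F$ in the middle half of the central row of each strip. Under $P_\omega$, add an independent copy of $\xi$ at position $\omega_j$ of strip $j$, for every $j$. The remaining background $A_\omega$ is connected through columns $1$ and $n$, and consists of at most $3m+3\leq r$ tiles of size at least $\Delta$. Each region of level $\pm\kappa$ consists of at most $r$ vertical tiles of size at least $\Delta$. Regions of equal level are more than $D$ apart. Finally $\Gamma\leq N^{\alpha m}\leq J^{m/4}$, so Step 1 applies.

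\textbf{Step 3: part (b).} Let $t$ be the largest power of two not exceeding $u\log(J)/4$. Then $t\asymp u\ell$ and $t\leq n/4$. In the plane, let the base signal be $\kappa$ above height $n/2$ and $0$ elsewhere. Choose $m$ disjoint groups of $J$ columns. Form $A_\omega$ by extending the upper region downwards by $t$ points in column $\omega_j$ of group $j$, for every $j$.

Each of the two regions in the plane consists of at most $2m+1$ vertical tiles of size at least $n/4$, so $k(\theta)\leq4m+d$. Isolating the plane, then the $m$ columns, then the extensions takes $O(m\ell)$ dyadic splits. Thus these signals lie in $\Theta_m$. Here $\Gamma=e^{mt/u}\leq J^{m/4}$, and Step 1 applies.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem-test}
Fix $U$ and a test $(\mathcal K,x)$. The following hold with probability at least $1-2e^{-x}$. If $\theta^*$ is constant on $U$, then $U$ passes. If $U$ passes, then
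\[
\sigma^{-2}\sum_{i\in H}(\theta^*_i-\bar\theta^*_U)^2\leq8\sqrt{\nu x}+12x
\]
for every disjoint union $H$ of members of $\mathcal K$ on each of which $\theta^*$ is constant.
\end{lemma}

\begin{proof}
The statistic $X=\sigma^{-2}\|O_S(y_U-\bar y_U)\|^2$ is a non-central chi-square variable with $\nu$ degrees of freedom and mean $\nu+\mu$, where $\mu=\sigma^{-2}\|O_S(\theta^*_U-\bar\theta^*_U)\|^2$. The case $\nu=0$ is trivial. Otherwise, Lemma~8.1 of \citet{Birge} states that each of the events
\[
X\geq\nu+\mu+2\sqrt{(\nu+2\mu)x}+2x\quad\mbox{and}\quad X\leq\nu+\mu-2\sqrt{(\nu+2\mu)x}
\]
has probability at most $e^{-x}$. Outside these events, $\mu=0$ implies passing. Passing implies $\mu\leq4\sqrt{\nu x}+2\sqrt{2\mu x}+2x$, and so $\mu\leq8\sqrt{\nu x}+12x$. Projecting further onto the indicators of the sets forming $H$ shows that $\mu$ is at least the left-hand side in the statement.
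\end{proof}

\begin{lemma}[Containers]\label{lem-cont}
Let $\mathcal C$ be a family of order $q$ in a block $Q$, with cells of size $b$, and let $M=|Q|/b$. One can construct in polynomial time at most $N$ subfamilies of $\mathcal C$, each with at most $CM\log^q(e+\min\{b,M/\ell\})$ cells, such that every set of disjoint cells of $\mathcal C$ lies in one of them.
\end{lemma}

\begin{proof}
There are $M$ cells of each shape and at most $(1+\log_2b)^q$ shapes. If $q=0$ or $b\leq M/\ell$, take $\mathcal C$ itself. Otherwise put $m_t=2M(2t+1)^q$ for integers $t\geq1$.

\textbf{Step 1.} We claim that if $\mathcal F\subset\mathcal C$ and $|\mathcal F|>m_t$, then some cell of $\mathcal F$ meets at least $2^t$ others. For $x\in G\in\mathcal F$, call $(x,G)$ \emph{crossed} if $x$ lies in some $G'\in\mathcal F$ whose shape differs from that of $G$ by more than $t$ in some coordinate.

If $(x,G)$ is not crossed, then $x$ lies in at most $(2t+1)^q$ cells of $\mathcal F$. So at most $|Q|(2t+1)^q<b|\mathcal F|/2$ pairs are not crossed, and some $G$ has at least $b/2$ crossed points. Any $G'$ as above has the same size as $G$, whence $|G\cap G'|\leq2^{-t-1}b$. The claim follows.

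\textbf{Step 2.} We run the algorithm of \citet{KW}, with an integer $t_0\geq1$ chosen below. Start from $\mathcal F=\mathcal C$ and $\mathcal S=\emptyset$. While $|\mathcal F|>m_{t_0}$, pick a cell $G\in\mathcal F$ meeting the most cells of $\mathcal F$, and branch. In one branch, delete $G$. In the other, move $G$ to $\mathcal S$ and delete from $\mathcal F$ all cells meeting $G$. Each leaf outputs $\mathcal F\cup\mathcal S$.

The cells of $\mathcal S$ are disjoint, so an output has at most $m_{t_0}+M$ cells. Given a set of disjoint cells, follow the second branch exactly when $G$ belongs to that set. The output then contains the set.

\textbf{Step 3.} It remains to count the leaves. Let $\alpha_j=2^{-t/2}$, where $t$ is the least integer with $t\geq t_0$ and $j\leq m_{t+1}$. This sequence is non-increasing. We show by induction that a node with $|\mathcal F|=m$ has at most $\Phi(m)=\exp(\sum_{j\leq m}\alpha_j)$ leaves below it. This is clear for a leaf. At any other node, Step~1 shows that the children have sizes $m-1$ and at most $m-\alpha_m^{-2}$. They have at most
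\[
\Phi(m)\big(e^{-\alpha_m}+e^{-1/\alpha_m}\big)\leq\Phi(m)\Big(\frac1{1+\alpha_m}+\frac{\alpha_m}{1+\alpha_m}\Big)=\Phi(m)
\]
leaves in total. Finally, $\sum_j\alpha_j\leq\sum_{t\geq t_0}m_{t+1}2^{-t/2}\leq C_1M2^{-t_0/4}$. Taking $t_0=\lceil4\log_2(e+C_1M/\ell)\rceil$ gives at most $e^\ell=N$ leaves, with outputs of the stated size.
\end{proof}

The next lemma is a discrete form of the estimate of \citet{Solyanik}.

\begin{lemma}\label{lem-halo}
Let $A\subset L_{d,n}$ and $\delta_1\in(0,1)$. The union of all rectangles $Q$ with $|Q\setminus A|\leq\delta_1^d|Q|$ has at most $\{(1+\delta_1)/(1-\delta_1)\}^d|A|$ points.
\end{lemma}

\begin{proof}
Set $A_0=A$. Let $A_j\supset A_{j-1}$ be the union of the segments in direction $j$ having at most a fraction $\delta_1$ of their points outside $A_{j-1}$. A minimal subcover covers each point at most twice, so $|A_j\setminus A_{j-1}|\leq2\delta_1|A_{j-1}|/(1-\delta_1)$. Thus $|A_d|$ obeys the stated bound.

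Suppose that a rectangle $Q$ has a point outside $A_d$. On the line of $Q$ through this point in direction $d$, a fraction exceeding $\delta_1$ lies outside $A_{d-1}$. Repeating the argument in directions $d-1,\ldots,1$ gives $|Q\setminus A|>\delta_1^d|Q|$.
\end{proof}

The following is a standard decomposition from orthogonal range searching.

\begin{lemma}\label{lem-net}
For $T\subset L_{d,n}$ and an integer $m\geq2$, there is a family $\mathcal G_m(T)$ of at most $Cm\log^{2d}(m)$ subsets of $T$ with the following property. For every rectangle $R$, disjoint members contained in $R\cap T$ cover all but $C|T|/m$ points of $R\cap T$. If $m\geq|T|$, they cover all of it.
\end{lemma}

\begin{proof}
If $m\geq|T|$, take the singletons. Otherwise, sort $T$ by each coordinate in turn, and cut each ordering into $m$ consecutive groups of at most $2|T|/m$ points. The group indices define a map $\phi:T\to[m]^d$. After removing at most $4d|T|/m$ points, $R\cap T$ is the preimage of a possibly empty rectangle of $[m]^d$. That rectangle is a disjoint union of at most $L=(2\lceil\log_2m\rceil)^d$ products of dyadic intervals.

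Let $\mathcal G_m(T)$ consist of those preimages of such products that have at least $|T|/(mL)$ points. Omitting the others loses at most $|T|/m$ further points. Each point lies in at most $L$ products, so $|\mathcal G_m(T)|\leq mL^2$.
\end{proof}

\begin{lemma}\label{lem-mix}
Let $0\leq q\leq d-2$ and $\alpha\in(0,1)$. There is $c_0=c_0(d,\alpha)\in(0,1/2]$ such that the following holds if $c_0\tau_q\geq1$ and $c_0\ell\geq2$. There are a rectangle $F\subset\mathbb Z^{q+1}$, whose size is a power of two in $[c_0\tau_q,2c_0\tau_q)$, and a random vector $\xi\in\{-\kappa,\kappa\}^F$ such that
\[
\Gamma=\E\exp(\langle\xi,\xi'\rangle/\sigma^2)\leq N^\alpha.
\]
Every realization of $\xi$ is constant on the elements of a dyadic partition of $F$ of size at most $r$.
\end{lemma}

\begin{proof}
Let $V$ be the power of two in $[c_0\tau_q,2c_0\tau_q)$. Put $w=\min\{\rho,u/\rho\}$ and $g=\log(e+w)$, and let $w_0=w_0(d)\geq2$ be large. It suffices to obtain $\log\Gamma\leq Cc_0\ell$.

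\textbf{Case 1: $q=0$ or $w\leq w_0$.} Here $V\leq Cc_0u\ell\rho$. Let $b$ be the least power of two with $b\geq V/r$. Cut a segment of $V$ points into cells of size $b$, and give the cells independent uniform signs. Then
\[
\log\Gamma=(V/b)\log\cosh(b/u)\leq\min\{V/u,\ Vb/u^2\}.
\]
If $\rho=1$, the first bound suffices. Otherwise $\rho\leq u$ and $\rho^2\leq r/\ell$. Since $b\leq\max\{1,2V/r\}$, the second bound is then at most $Cc_0\ell$.

\textbf{Case 2: $q\geq1$ and $w>w_0$.} Here $\rho^2=r/\ell$. Let $b$ be the least power of two with $b\geq\tau_q/r=ug^{q/2}/\rho$, and $m$ the largest power of two with $m\leq w$. For large $w_0$,
\[
m\leq b,\qquad mb^2/u^2\leq4g^q/w\leq1/2,\qquad m\leq c_0r/2\leq V/b\leq r.
\]
Put $T=\lfloor\log_2(m)/q\rfloor$. Form $F$ by stacking $V/(mb)$ \emph{parts}, each with side lengths $(2^T,\ldots,2^T,mb2^{-qT})$. Independently in each part, draw $t$ uniformly from $\{0,\ldots,T\}^q$, and cut the part into $m$ cells with side lengths
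\[
(2^{t_1},\ldots,2^{t_q},\ b2^{-t_1-\cdots-t_q}).
\]
This is possible because $2^{qT}\leq m\leq b$. Give all cells independent uniform signs.

Fix a part, and condition on the draws $t,t'$ used by $\xi,\xi'$. The part contributes $s^\top Ks'$ to $\langle\xi,\xi'\rangle/\sigma^2$, where $s,s'$ are the sign vectors and $K_{GG'}=|G\cap G'|/u$. The row and column sums of $K$ equal $b/u$, and its entries are at most $2^{-\|t-t'\|_\infty}b/u$. Hence
\[
\|K\|_{\mathrm{op}}^2\leq\|K\|_{\mathrm F}^2\leq2^{-\|t-t'\|_\infty}mb^2/u^2\leq1/2.
\]
Since $\cosh(x)\leq e^{x^2/2}$, replacing first $s$ and then $s'$ by a standard Gaussian vector can only increase the exponential moment. Thus
\[
\E\,e^{s^\top Ks'}\leq\det(I-K^\top K)^{-1/2}\leq e^{\|K\|_{\mathrm F}^2}\leq1+2\|K\|_{\mathrm F}^2.
\]
Moreover $\E\,2^{-\|t-t'\|_\infty}\leq C(T+1)^{-q}\leq Cg^{-q}$. Multiplying over the independent parts,
\[
\log\Gamma\leq\frac V{mb}\cdot\frac{Cmb^2}{u^2g^q}=\frac{CVb}{u^2g^q}\leq Cc_0\ell.\qedhere
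\]
\end{proof}

\end{document}
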